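\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Z}{\mathbf Z}
\newcommand{\rH}{\tilde H}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{Polynomial functors and the Krull filtration\\
of the cohomology of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\U_0\subset\U_1\subset\cdots$ be the Krull filtration of the category of
unstable modules over the mod $p$ Steenrod algebra. N.~Kuhn conjectured that
the cohomology of a space either is locally finite or lies in none of the
$\U_n$. This was proved by L.~Schwartz for $p=2$ under a finiteness hypothesis,
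and later in general. We give a short proof, valid at every prime and with no
finiteness hypothesis. It rests on the following fact: if a functor from
$\Fp$-vector spaces to spaces has polynomial cohomology, then its cohomology is
constant. The proof of this fact evaluates one Steenrod operation on one class.
\end{abstract}

The Steenrod operations make the mod $p$ cohomology of a space into an unstable
module, but many unstable modules do not arise in this way. The classical
obstruction is Adams' theorem on the Hopf invariant \cite{Ad}. In \cite{K95},
Kuhn used Lannes' theory to formulate obstructions of another kind, which
concern the size of the module.

Size is measured by the Krull filtration $\U_0\subset\U_1\subset\cdots$ of the
category $\U$ of unstable modules. The objects of $\U_0$ are the locally finite
modules, those in which each element generates a finite submodule. Every
finitely generated module lies in some $\U_n$. We prove Kuhn's strong
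realization conjecture:

\begin{thm}\label{main}
Let $p$ be a prime and $X$ a space. If $H^*(X;\Fp)$ belongs to $\U_n$ for some
$n$, then it is locally finite.
\end{thm}

The result is known; it is the proof that is new. Schwartz
\cite[Th\'eor\`eme 0.1]{S01}, extending \cite{S98}, established it for $p=2$
when the quotients of the nilpotent filtration of $H^*X$ are finitely generated.
He follows a family of classes through the Eilenberg--Moore spectral sequences
of the iterated loop spaces of $X$. Dehon and Gaudens \cite{DG} removed the
finiteness hypothesis by using profinite spaces, and Kuhn \cite{K08} simplified
the argument of \cite{S98} by using the Goodwillie tower.

The shortest earlier proof that we know, and the closest to ours, is due to
Gaudens and Schwartz \cite{GS}; see also \cite{NGPS}. It works at all primes.
After reducing to $n=1$, they use the nilpotent filtration and the structure of
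modules in $\U_1$ to produce a map $\Sigma^sB\Z/p\to\Omega\Sigma X$. They extend
this map over $\Sigma^{s-1}K(\Z/p,2)$ by obstruction theory along Milnor's
filtration, which contradicts the fact that $H^*K(\Z/p,2)$ is reduced. To kill
the obstructions they bound the connectivity of all the spaces
$\map_*((B\Z/p)^{\wedge k},\Omega\Sigma X)$, by means of the Bott--Samelson
theorem and a formula from \cite{CCS}.

The argument below needs no nilpotent filtration, no structure theory of $\U_1$,
no loop spaces and no obstruction theory. It uses instead the functoriality of
$\map(BV,X)$ in the vector space $V$. Let $\E$ be the category of
finite-dimensional $\Fp$-vector spaces. For a contravariant functor $h$ from
$\E$ to $\U$, put
\[
\Delta h(V)=\ker\bigl(h(V\oplus\Fp)\to h(V)\bigr),
\]
where the map is induced by the inclusion of $V$. Call $h$ \emph{polynomial} if
$\Delta^{n+1}h=0$ for some $n\ge0$, and \emph{constant} if $h(V)\to h(0)$ is an
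isomorphism for all $V$.

\begin{thm}\label{poly}
Let $F$ be a functor from $\E$ to pointed spaces, or to pointed pro-spaces. If
$V\mapsto\rH^*F(V)$ is polynomial, then it is constant.
\end{thm}

Here is the idea. Taking differences reduces us to a functor $G$ with additive
cohomology. Applying $G$ degreewise to the simplicial vector space $K(\Fp,m)$
exhibits the space $\Sigma^mG(\Fp)$, in cohomology, as a retract of
$K(\Fp,m)\wedge G(\Fp)$. For $m$ large and even this violates the instability
condition, because the fundamental class of $K(\Fp,m)$ has a non-zero $p$-th
power.

Several ingredients come from earlier work. Taking differences is Kuhn's
reduction \cite{K95}, performed on functors. Degreewise prolongation goes back
to Dold and Puppe \cite{DP}. The assembly map of Section 2 comes from the theory
of $\Gamma$-spaces \cite{Se,BF}, as does the familiar principle behind it: an
additive functor from $\E$ to spectra takes its values in $H\Fp$-modules. The
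idea of drawing the contradiction from an Eilenberg--Mac\,Lane space is in
\cite{GS}, and the use of pro-spaces for this problem is in \cite{DG}.
Theorem~\ref{poly} is similar in spirit to the non-existence of a Moore space
functor, which follows from \cite{Ca}. We know of no earlier statement of it,
and of no earlier use of the assembly map for Kuhn's conjecture.

Section 1 recalls the two general theorems that we quote. Every proof of
Theorem~\ref{main} cited above uses both in some form. Section 2 treats additive
functors, and Section 3 deduces the two theorems. Section 4 is a complement on
the finiteness hypothesis of \cite{S01}.

\medskip
\textbf{Throughout, spaces are simplicial sets and cohomology has coefficients
in $\Fp$.}

\section{The Krull filtration, the functor $T$ and mapping spaces}

For $V\in\E$, let $BV$ be the nerve of the group $V$. Lannes' functor
$T_V\colon\U\to\U$ is the left adjoint of $H^*BV\otimes-$. It therefore commutes
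with colimits, and it is covariant in $V$. Write $T=T_{\Fp}$. The splitting
$H^*B\Z/p=\Fp\oplus\rH^*B\Z/p$ gives $TM=M\oplus\bar TM$, and the K\"unneth
formula gives $T_{V\oplus\Fp}\cong T_VT$. So the projection $V\oplus\Fp\to V$
yields an isomorphism, natural in $V$,
\begin{equation}\label{Tdiff}
\ker\bigl(T_{V\oplus\Fp}M\to T_VM\bigr)\cong T_V\bar TM .
\end{equation}

The following characterization is all that we use about the Krull filtration.

\begin{thm}[{\cite[Theorem 6.2.4]{S94}, \cite[Theorem 1.1]{K14}}]\label{krull}
An unstable module $M$ belongs to $\U_n$ if and only if $\bar T^{n+1}M=0$. In
particular, $M$ is locally finite if and only if $\bar TM=0$.
\end{thm}

A \emph{$p$-finite space} is a Kan complex with finitely many components, whose
homotopy groups are finite $p$-groups and vanish in large degrees. The second
quoted result is Lannes' interpretation of $T_V$ \cite{La}, in the form given by
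Morel.

\begin{thm}[\cite{Mo93,Mo96}]\label{lannes}
\leavevmode
\begin{enumerate}
\item[(i)] For every space $X$ there is a small cofiltered diagram $(X_\alpha)$
of $p$-finite spaces such that $\colim_\alpha H^*X_\alpha\cong H^*X$ as unstable
modules.
\item[(ii)] For every $p$-finite space $Y$ and every $V\in\E$, the natural map
\[
T_VH^*Y\longrightarrow H^*\map(BV,Y),
\]
adjoint to the map induced by evaluation, is an isomorphism.
\end{enumerate}
\end{thm}

The diagram in (i) is the pro-$p$-completion of $X$. It is written out in
\cite[\S\S2.3--2.4]{DG}.

To accommodate it, fix a small cofiltered category, and call a diagram
$Y=(Y_\alpha)$ of pointed spaces indexed by it a \emph{pointed pro-space}. A
pointed space is a constant diagram. Maps are natural transformations, all
constructions are made index by index, and
$\rH^*Y=\colim_\alpha\rH^*Y_\alpha$. No homotopy theory of pro-spaces is needed.
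Filtered colimits are exact and commute with tensor products, so the following
standard facts pass from spaces to pro-spaces.
\begin{enumerate}
\item[(a)] $\rH^*Y$ is an unstable module, and a subobject $Y'\subset Y$ gives a
long exact sequence relating the cohomology of $Y'$, $Y$ and $Y/Y'$.
\item[(b)] If the pointed space $K$ has finitely many simplices in each
dimension, then $\rH^*(K\wedge Y)\cong\rH^*K\otimes\rH^*Y$, and the Steenrod
operations act by the Cartan formula.
\item[(c)] If a map $Y_\bullet\to Y'_\bullet$ of simplicial pointed pro-spaces
is a cohomology isomorphism in each simplicial degree, then it induces a
cohomology isomorphism on diagonals.
\end{enumerate}
For (c), take the colimit over $\alpha$ of the first quadrant spectral sequences
$E_1^{k,q}=\rH^qY_{k,\alpha}\Rightarrow
\rH^{k+q}\operatorname{diag}Y_{\bullet,\alpha}$.

\section{Functors with additive cohomology}

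\begin{prop}\label{additive}
Let $G$ be a functor from $\E$ to pointed pro-spaces with $G(0)=*$. Suppose
that, for every $r$, restriction to the coordinate axes is an isomorphism
\begin{equation}\label{add}
\rH^*G(\Fp^r)\longrightarrow\bigl(\rH^*G(\Fp)\bigr)^{\oplus r}.
\end{equation}
Then $\rH^*G(V)=0$ for all $V$.
\end{prop}

\begin{proof}
Put $C=G(\Fp)$ and $N=\rH^*C$. It suffices to show that $N=0$. Suppose not. Let
$d$ be the least degree in which $N$ is non-zero, and pick $c\ne0$ in $N^d$.
Choose an even integer $m>d$, and let $\theta$ be $\Sq^m$ if $p=2$ and $P^{m/2}$
if $p$ is odd. Then $\theta c=0$ by instability, while $\theta$ raises any
cohomology class of degree $m$ to the $p$-th power.

Let $S$ be the quotient of the standard $m$-simplex by its boundary. Let $K$ be
the simplicial vector space in which $K_k$ has basis $S_k\setminus\{*\}$, and
let $j\colon S\to K$ be the inclusion, which sends $*$ to $0$. This is the
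standard model of $K(\Fp,m)$. Thus $\rH^*K$ vanishes below degree $m$, and
$\rH^mK$ is spanned by a class $\iota$ such that $\sigma=j^*\iota$ generates
$\rH^mS$. We have $\iota^p\ne0$, since some map $\mathbf{CP}^\infty\to|K|$ pulls
$\iota$ back to the generator of $H^m\mathbf{CP}^\infty$.

Regard $V\in\E$ as a finite set pointed by $0$. For $v\in V$, let
$\hat v\colon\Fp\to V$ be the linear map that sends $1$ to $v$. Define the
assembly map by
\[
a_V\colon V\wedge C\longrightarrow G(V),\qquad
v\wedge x\longmapsto G(\hat v)(x).
\]
It is well defined, because $G(\hat0)$ factors through $G(0)=*$. It is natural
in $V$, because $\varphi\circ\hat v=\widehat{\varphi(v)}$ for every linear map
$\varphi$. We therefore have maps of simplicial pointed pro-spaces, given in
degree $k$ by
\[
S_k\wedge C\longrightarrow K_k\wedge C\xrightarrow{\ a_{K_k}\ }G(K_k).
\]
The source is a wedge of copies of $C$ indexed by a basis of $K_k$, and the
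composite includes these copies along the coordinate axes. By \eqref{add} it is
a cohomology isomorphism. Passing to diagonals, we obtain maps
\[
S\wedge C\xrightarrow{\ j\wedge1\ }K\wedge C\xrightarrow{\ a\ }Z,
\qquad Z=\operatorname{diag}\bigl([k]\mapsto G(K_k)\bigr),
\]
whose composite $f$ is a cohomology isomorphism by (c).

Let $z\in\rH^{m+d}Z$ be the class with $f^*z=\sigma\otimes c$. Then
$f^*\theta z=\sigma\otimes\theta c=0$, and so
\[
\theta z=0 .
\]
On the other hand, $\rH^{m+d}(K\wedge C)=\iota\otimes N^d$ by (b) and the choice
of $d$. Since $a^*z$ restricts to $\sigma\otimes c$, it equals $\iota\otimes c$.
The Cartan formula now gives
\[
a^*\theta z=\theta(\iota\otimes c)\equiv\iota^p\otimes c
\pmod{\rH^*K\otimes N^{>d}},
\]
so $\theta z\ne0$. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{poly} and \ref{main}}

The map $h(V\oplus\Fp)\to h(V)$ that defines $\Delta h$ is a split surjection.
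By induction on $\dim V$, it follows that $h$ is constant if and only if
$\Delta h=0$.

\begin{proof}[Proof of Theorem \ref{poly}]
Write $h_F(V)=\rH^*F(V)$. As $F(V)$ is a retract of $F(V\oplus\Fp)$, it is a
subobject, and we can define a new functor by
\[
\Delta F(V)=F(V\oplus\Fp)/F(V).
\]
By (a), $h_{\Delta F}=\Delta h_F$. It is therefore enough to prove, for every
$F$, that
\begin{equation}\label{step}
\Delta^2h_F=0\quad\Longrightarrow\quad\Delta h_F=0 .
\end{equation}
Indeed, if $\Delta^{n+1}h_F=0$ with $n\ge1$, then \eqref{step} applied to
$\Delta^{n-1}F$ gives $\Delta^nh_F=0$, and we descend to $\Delta h_F=0$.

So assume that $\Delta^2h_F=0$, and put $G(V)=F(V)/F(0)$. Then $G(0)=*$ and
$h_F(V)\cong h_F(0)\oplus h_G(V)$ naturally in $V$. Hence
$\Delta h_G\cong\Delta h_F$, and this functor is constant. In other words,
restriction to the summand $\Fp$ maps the kernel of
$h_G(V\oplus\Fp)\to h_G(V)$ isomorphically onto $\Delta h_G(0)=h_G(\Fp)$. So
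\[
h_G(V\oplus\Fp)\longrightarrow h_G(V)\oplus h_G(\Fp)
\]
is an isomorphism, and \eqref{add} follows by induction on $r$.
Proposition~\ref{additive} gives $h_G=0$, whence $\Delta h_F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=H^*X\in\U_n$, and take $(X_\alpha)$ as in Theorem~\ref{lannes}(i). With
$V^\#$ the dual of $V$, and $+$ denoting a disjoint base point, set
\[
F(V)=\bigl(\map(BV^\#,X_\alpha)_+\bigr)_\alpha .
\]
This is a covariant functor from $\E$ to pointed pro-spaces. By
Theorem~\ref{lannes}, and since $T_{V^\#}$ commutes with colimits,
\[
h_F(V)\cong\colim_\alpha T_{V^\#}H^*X_\alpha\cong T_{V^\#}M
\]
naturally in $V$. Duality turns the inclusion $V\to V\oplus\Fp$ into the
projection, so repeated use of \eqref{Tdiff} gives
\[
\Delta^kh_F(V)\cong T_{V^\#}\bar T^kM\qquad(k\ge0).
\]
By Theorem~\ref{krull} we have $\bar T^{n+1}M=0$, so $h_F$ is polynomial. By
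Theorem~\ref{poly} it is constant. Hence $\bar TM\cong\Delta h_F(0)=0$, and $M$
is locally finite.
\end{proof}

\begin{rem}
Theorem~\ref{poly} is an unstable statement: the Eilenberg--Mac\,Lane spectrum
$HV$ has additive, non-zero cohomology. It is also essential that one $n$ serve
for all cohomological degrees. For $m\ge1$, each functor $V\mapsto H^qK(V,m)$ is
polynomial, yet $V\mapsto H^*K(V,m)$ is not constant.
\end{rem}

\section{A complement on the finiteness hypothesis}

This section is not needed for Theorem~\ref{main}. It shows that, under the
hypothesis of \cite{S01}, the proof can be run with ordinary spaces only.

Let $M=H^*X$, let $M_s$ be its largest $s$-nilpotent submodule, and assume that
every $M_s/M_{s+1}$ is finitely generated. The functor $T_V$ is exact, commutes
with suspension, and preserves finite generation and $s$-nilpotence
\cite{La,S94}. As $T_VM_{s+1}$ vanishes in degrees $\le s$, the module $T_VM$
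agrees in these degrees with the finitely generated module $T_V(M/M_{s+1})$. So
$T_VM$ is of finite type.

Let $Y$ be a fibrant $p$-completion of $\Sigma^2X$. It is simply connected and
$p$-complete. The modules $H^*Y$ and $T_VH^*Y$ are of finite type and vanish in
degree $1$. Under these conditions, Lannes' theorem \cite{La} states that
$T_VH^*Y\to H^*\map(BV,Y)$ is an isomorphism. Since
$\bar T^kH^*Y\cong\Sigma^2\bar T^kM$ for $k\ge1$, the proof of
Theorem~\ref{main} applies with $F(V)=\map(BV^\#,Y)_+$.

\end{document}
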